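\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,ytableau,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\ytableausetup{mathmode,boxsize=1.15em,centertableaux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\bfM}{\boldsymbol{M}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\ins}{\mathtt{ins}}
\newcommand{\rec}{\mathtt{rec}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\rot}{\mathsf{rot}}
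\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\title[Classification and decomposition of $0$-Hecke modules]
{Classification and decomposition of $0$-Hecke modules arising from generic Hecke algebra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$0$-Hecke algebra, Kazhdan--Lusztig cell module, dual plactic class module, skew Specht module, evacuation, jeu de taquin}
\subjclass[2020]{20C08, 05E10}

\begin{document}

\begin{abstract}
Kim, Lee, and Oh showed that the Kazhdan--Lusztig cell modules and the skew Specht modules of the generic Hecke algebra of $\mathfrak{S}_n$ specialize to the dual plactic class modules and the $0$-Hecke skew Specht modules, respectively.
They classified the dual plactic class modules under a hypothesis on Hom-spaces which can fail.
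We prove their classification with no hypothesis and make it explicit: the modules attached to two standard Young tableaux are isomorphic if and only if evacuation induces the same permutation of boxes on the two tableaux.
We also show that every dual plactic class module is indecomposable.
Finally, we decompose every $0$-Hecke skew Specht module into indecomposable summands, which proves an earlier conjecture of Kim, Lee, and Oh.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Iwahori--Hecke algebra of the symmetric group $\SG_n$ is semisimple when its parameter $v$ is generic, so its modules are determined by their characters.
At $v=0$ it becomes the \emph{$0$-Hecke algebra} $H_n(0)$, whose irreducible and projective modules were described by Norton~\cite{Nor}.
The quasisymmetric characteristic of~\cite{DKLT} records only the composition factors of an $H_n(0)$-module.
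Each family of $H_n(0)$-modules therefore raises two further problems: to classify its members up to isomorphism, and to decompose them into indecomposable summands.
For example, Liao, Yang, and Yu~\cite{LYY} solved the first problem for the weak Bruhat interval modules of~\cite{JKLO}, and K\"onig~\cite{Kon} solved the second for the modules associated with quasisymmetric Schur functions.

Recently, Kim, Lee, and Oh~\cite{KLO26} obtained two families of $H_n(0)$-modules by specializing lattices in generic Hecke algebra modules.
We recall what is known about the two problems for these families.

The first family comes from the Kazhdan--Lusztig cell modules.
For a standard Young tableau $Q$, let $\Gamma_Q$ be the set of permutations with recording tableau $Q$.
The cell module of $\Gamma_Q$ contains a lattice $\bfM_Q$ which specializes to the \emph{dual plactic class module} $\scrD_Q$.
For $Q_1$ and $Q_2$ of the same shape, \cite[Theorem~7.4]{KLO26} shows that
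\begin{equation}\label{eq:intro}
\scrD_{Q_1}\cong\scrD_{Q_2}
\quad\Longleftrightarrow\quad
\text{$\Gamma_{Q_1}$ and $\Gamma_{Q_2}$ are isomorphic colored digraphs},
\end{equation}
provided that $\Hom(\scrD_{Q_1},\scrD_{Q_2})$ is one-dimensional.
This hypothesis is verified there when one of the two cells is a left weak Bruhat interval, and it already fails for $n=5$ \cite[Remark~7.5]{KLO26}.
The classification in~\cite{LYY} applies when both cells are intervals.
Whether $\scrD_Q$ can be decomposable was left open in \cite[Section~4.3]{KLO26}.

The second family comes from the skew Specht modules.
It consists of the \emph{$0$-Hecke skew Specht modules} $X_D$, where $D$ is a skew diagram.
They were classified in~\cite{KLO24}.
It was also shown there that $X_D$ is indecomposable if $D$ is connected, and decomposable if two consecutive components of $D$ are ribbons \cite[Proposition~7.3]{KLO24}.
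In the remaining case, indecomposability was checked for $|D|\le 6$ and conjectured in general \cite[Conjecture~7.5]{KLO24}.
This case is listed as unknown in \cite[Table~4.1]{KLO26}.

In this paper we settle the three open cases: the classification of the $\scrD_Q$, their indecomposability, and the decomposition of the $X_D$.

In Section~\ref{sec:cells}, we treat the first family.
Regard a tableau $Q$ as a bijection from its boxes to $\{1,\dots,n\}$, and consider the permutation of boxes
\[
\beta_Q:=\ev(Q)^{-1}\circ w_0\circ Q,
\]
where $\ev$ is Sch\"utzenberger's evacuation and $w_0(i)=n+1-i$.
We prove that every $\scrD_Q$ is indecomposable (Theorem~\ref{thm:indec}), that \eqref{eq:intro} holds for all $Q_1$ and $Q_2$, and that
\[
\scrD_{Q_1}\cong\scrD_{Q_2}
\quad\Longleftrightarrow\quad
\bfM_{Q_1}\cong\bfM_{Q_2}
\quad\Longleftrightarrow\quad
\beta_{Q_1}=\beta_{Q_2}
\]
(Theorem~\ref{thm:class}).
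Thus two evacuations decide the isomorphism problem, and the cells need not be listed.
The algebraic part of the proof follows the diagonal entries of a homomorphism along the star operations of~\cite{KL}.
It starts from a composition factor of multiplicity one, a device also used in \cite[Lemma~7.3]{KLO26}.
The combinatorial part shows that the trajectories of the entries under jeu de taquin are determined by their endpoints (Lemma~\ref{lem:rigid}).
As applications, we identify each isomorphism class with the set of linear extensions of an explicit poset, and we count the classes for rectangles, hooks, and two-row shapes (Corollaries~\ref{cor:poset} and~\ref{cor:count}).
We do not compute the dimensions of the Hom-spaces; our argument does not need them.

In Section~\ref{sec:skew}, we treat the second family.
If $D$ has exactly $r$ pairs of consecutive components that are both ribbons, then $X_D$ is a direct sum of $2^r$ pairwise nonisomorphic indecomposable modules $X_F$, with explicit diagrams $F$ (Theorem~\ref{thm:skew}).
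The case $r=0$ proves \cite[Conjecture~7.5]{KLO24}.
The splitting at a pair of ribbons is known \cite{Hua,KLO24} (see also~\cite{AL}).
What is new is that nothing else splits.
The key step, Lemma~\ref{lem:higman}, is modeled on Higman's criterion for relative projectivity~\cite{Hig}.

\section{Preliminaries}\label{sec:prelim}

We fix a positive integer $n$ and write $[n]=\{1,\dots,n\}$.
All $H_n(0)$-modules are finite-dimensional left modules over $\C$.

\subsection{Permutations, skew diagrams, and tableaux}
Let $s_i=(i\ \ i+1)$, let $\ell$ be the length function of $\SG_n$, and let $w_0$ be the longest element.
Put
\[
\Des_L(w):=\{i\mid \ell(s_iw)<\ell(w)\}
\quad\text{and}\quad
\Des_R(w):=\Des_L(w^{-1})=\{i\mid w(i)>w(i+1)\}.
\]
For $I\subseteq[n-1]$, let $\SG_I$ be the subgroup generated by the $s_i$ with $i\in I$, and let $w_0(I)$ be its longest element.

Partitions are identified with their Young diagrams in English notation, and $(r,c)$ is the box in row $r$ and column $c$.
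A \emph{skew diagram} is a set of boxes $D=\lambda/\mu$; it may have empty rows and columns.
A box of $D$ is \emph{removable} if the boxes immediately to its right and immediately below it are not in $D$.
We write $D=A\star B$ if $D$ is the union of translates of $A$ and $B$, with $A$ strictly above and strictly to the right of $B$.
A \emph{ribbon} is a connected skew diagram containing no $2\times2$ square.
(Ribbons in \cite{KLO24,KLO26} may be disconnected.)
The diagram with one box is denoted by $\square$.

If $|D|=n$, a \emph{tableau} of shape $D$ is a bijection $T:D\to[n]$, and $xT:=x\circ T$ for $x\in\SG_n$.
It is \emph{row-standard} if its rows increase, and \emph{standard} if its rows and columns increase.
Let $\SYT(D)$ be the set of standard tableaux of shape $D$, and let $\SYT_n:=\bigcup_{\lambda\vdash n}\SYT(\lambda)$.
We set
\[
\Des(T):=\{i\in[n-1]\mid \text{$i+1$ lies in a strictly lower row of $T$ than $i$}\}.
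\]
The permutation $\rd(T)$ is obtained by reading the rows of $T$ from left to right, beginning with the bottom row.

\subsection{The Robinson--Schensted correspondence and jeu de taquin}
Let $\ins(w)$ and $\rec(w)$ be the insertion and recording tableaux of $w$.
For $\lambda\vdash n$ and $P,Q\in\SYT(\lambda)$, let $w_Q(P)$ be the permutation with insertion tableau $P$ and recording tableau $Q$.
The \emph{dual plactic class} of $Q$ is
\[
\Gamma_Q:=\{w_Q(P)\mid P\in\SYT(\lambda)\}.
\]

Let $i,j\in[n-1]$ with $|i-j|=1$.
If $i,j\notin\Des_L(y)$, we say that $s_jy$ and $s_is_jy$ differ by a \emph{dual Knuth move of type $\{i,j\}$}.
In this case
\begin{equation}\label{eq:move}
\Des_L(s_jy)\cap\{i,j\}=\{j\}
\quad\text{and}\quad
\Des_L(s_is_jy)\cap\{i,j\}=\{i\}.
\end{equation}
A permutation having exactly one of $i,j$ as a left descent admits exactly one move of this type.

Let $R\in\SYT(\kappa/\mu)$, and let $h\notin\kappa$ be a box such that $\kappa\cup\{h\}$ is a partition.
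The \emph{slide of $R$ into $h$} begins with a hole at $h$.
As long as the box immediately above the hole or the box immediately to its left is filled, the largest entry in these boxes moves into the hole.
The final position of the hole is added to $\mu$.
The result is a standard tableau with outer shape $\kappa\cup\{h\}$, and the boxes visited by the hole form the \emph{path} of the slide.
All slides in this paper are of this outward kind.

We use the following classical facts; see \cite{Ful}, \cite[Chapter~3]{Sag}, and, for the second part of (R2), \cite[Section~2]{Hai} or \cite[Sections~4 and~5]{KL}.
\begin{enumerate}[label={\rm(R\arabic*)},itemsep=0.5ex]
\item $\ins(w^{-1})=\rec(w)$ and $\Des_L(w)=\Des(\ins(w))$.
\item The $\Gamma_Q$ are the classes of the equivalence relation generated by dual Knuth moves.
If $w$ and $w'$ differ by a move of type $\{i,j\}$, then $\ins(w')$ depends only on $\ins(w)$ and $\{i,j\}$.
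\item Evacuation is an involution $\ev$ of $\SYT(\lambda)$, and $w_0\,w_Q(P)\,w_0=w_{\ev(Q)}(\ev(P))$.
\item For $Q\in\SYT(\lambda)$, we have $\ins(\rd(Q))=Q$, and $\rec(\rd(Q))$ depends only on $\lambda$.
\item Slides do not change $\ins(\rd(R))$.
Every standard tableau $R$ of skew shape is obtained from $\ins(\rd(R))$ by a sequence of slides.
\end{enumerate}

\subsection{The \texorpdfstring{$0$}{0}-Hecke algebra and two families of its modules}\label{subsec:modules}
The $\C$-algebra $H_n(0)$ has generators $\opi_1,\dots,\opi_{n-1}$, subject to the braid relations and $\opi_i^2=-\opi_i$.
It has the usual basis $\{\opi_w\mid w\in\SG_n\}$.
The product $\opi_i\opi_w$ is $-\opi_w$ if $i\in\Des_L(w)$ and $\opi_{s_iw}$ otherwise, and the analogous rule holds on the right.
By~\cite{Nor}, the irreducible modules are the one-dimensional modules $\bfF_I$ ($I\subseteq[n-1]$) given by the algebra homomorphisms
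\[
\chi_I(\opi_w)=\begin{cases}(-1)^{\ell(w)}&\text{if $w\in\SG_I$,}\\0&\text{otherwise.}\end{cases}
\]
Multiplying by one generator at a time, we see that for $w\in\SG_n$ and $h\in H_n(0)$,
\begin{equation}\label{eq:rightmult}
\opi_wh\in\chi_{\Des_R(w)}(h)\,\opi_w+\operatorname{span}\{\opi_z\mid \ell(z)>\ell(w)\}.
\end{equation}

\begin{definition}[{\cite[Definitions~4.2 and~4.3]{KLO26}}]
For $Q\in\SYT_n$, the \emph{dual plactic class module} $\scrD_Q$ has basis $\Gamma_Q$ and action
\[
\opi_i\cdot w=\begin{cases}
-w&\text{if $i\in\Des_L(w)$,}\\
s_iw&\text{if $i\notin\Des_L(w)$ and $s_iw\in\Gamma_Q$,}\\
0&\text{otherwise.}\end{cases}
\]
For a skew diagram $D$ with $n$ boxes, the \emph{$0$-Hecke skew Specht module} $X_D$ has basis $\SYT(D)$ and action
\[
\opi_i\cdot T=\begin{cases}
-T&\text{if $i\notin\Des(T)$,}\\
s_iT&\text{if $i\in\Des(T)$ and $s_iT\in\SYT(D)$,}\\
0&\text{otherwise.}\end{cases}
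\]
\end{definition}

For standard $T$, the condition $i\notin\Des(T)$ means that $i$ is strictly to the left of $i+1$, which is how it is phrased in~\cite{KLO26}.
Deleting empty rows and columns of $D$ does not change $X_D$.
If $D$ is a ribbon, then $X_D$ is projective \cite[Proposition~4.13]{KLO26}; this goes back to \cite{Nor,Hua}.

The \emph{colored digraph} on $\Gamma_Q$ has a loop of color $i$ at $w$ when $\opi_i\cdot w=-w$, and an arrow of color $i$ from $w$ to $s_iw$ when $\opi_i\cdot w=s_iw$.
If $Q$ has shape $\lambda$, then the quasisymmetric characteristic of $\scrD_Q$ is the Schur function $s_{\lambda'}$ \cite[Section~4.1]{KLO26}.
In particular, the isomorphism class of $\scrD_Q$ determines $\lambda$.

The cell module of $\Gamma_Q$ over $\C(v^{1/2})$ has the Kazhdan--Lusztig basis $\{C_w\mid w\in\Gamma_Q\}$.
Let $\bfM_Q$ be the $\C[v^{1/2}]$-span of $\{v^{\ell(w)/2}C_w\mid w\in\Gamma_Q\}$ in this module; it is written $\bfM_Q^{(D)}$ in~\cite{KLO26}.
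The next two facts are used only for condition (b) of Theorem~\ref{thm:class}.
\begin{enumerate}[label={\rm(K\arabic*)},itemsep=0.5ex]
\item $\bfM_Q$ is a module for the Hecke algebra over $\C[v^{1/2}]$, and $\bfM_Q/v^{1/2}\bfM_Q\cong\scrD_Q$ \cite[Theorem~4.19]{KLO26}.
\item For $Q_1,Q_2\in\SYT(\lambda)$, the linear map $C_{w_{Q_1}(P)}\mapsto C_{w_{Q_2}(P)}$ is an isomorphism of cell modules \cite[Section~5]{KL} (see also \cite[Section~7]{KLO26}).
\end{enumerate}

\section{The classification of dual plactic class modules}\label{sec:cells}

In this section, we solve both problems for the modules $\scrD_Q$.
The classification is expressed by the following invariant.

\begin{definition}
The \emph{evacuation permutation} of $Q\in\SYT(\lambda)$ is the bijection
\[
\beta_Q:=\ev(Q)^{-1}\circ w_0\circ Q:\lambda\to\lambda .
\]
It sends the box containing $i$ in $Q$ to the box containing $n+1-i$ in $\ev(Q)$.
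\end{definition}

\begin{theorem}\label{thm:indec}
For every $Q\in\SYT_n$, the module $\scrD_Q$ is indecomposable.
\end{theorem}

\begin{theorem}\label{thm:class}
For $Q_1,Q_2\in\SYT_n$, the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\scrD_{Q_1}\cong\scrD_{Q_2}$.
\item $\bfM_{Q_1}\cong\bfM_{Q_2}$ as modules for the Hecke algebra over $\C[v^{1/2}]$.
\item The colored digraphs on $\Gamma_{Q_1}$ and $\Gamma_{Q_2}$ are isomorphic.
\item $Q_1$ and $Q_2$ have the same shape $\lambda$, and there is $x\in\SG_n$ such that $w_{Q_2}(P)=w_{Q_1}(P)x^{-1}$ for all $P\in\SYT(\lambda)$.
\item $Q_1$ and $Q_2$ have the same shape, and $\beta_{Q_1}=\beta_{Q_2}$.
\end{enumerate}
\end{theorem}

The proofs are given in Section~\ref{subsec:proofs}, after one algebraic and two combinatorial lemmas.

\subsection{Diagonal entries of homomorphisms}
Fix $\lambda\vdash n$.
Let $G_\lambda$ be the graph on $\SYT(\lambda)$ in which $P$ and $P'$ are joined by an edge of type $\{i,j\}$ when $w_Q(P)$ and $w_Q(P')$ differ by a dual Knuth move of that type.
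By (R2), this graph is connected and does not depend on $Q\in\SYT(\lambda)$.
Each $Q$ orients its edges: for adjacent $P,P'$ we write $P\to_QP'$ if $\ell(w_Q(P))<\ell(w_Q(P'))$.
By \eqref{eq:move} and (R1), if such an edge has type $\{i,j\}$ and $i$ is the element of the type lying in $\Des(P')$, then
\begin{equation}\label{eq:orient}
P\to_QP'\quad\text{implies}\quad w_Q(P')=s_i\,w_Q(P)=\opi_i\cdot w_Q(P).
\end{equation}

Let $P_0\in\SYT(\lambda)$ be filled with $1,\dots,n$ column by column from the left.
Then
\begin{equation}\label{eq:P0}
P\in\SYT(\lambda)\ \text{ and }\ \Des(P)\supseteq\Des(P_0)\quad\text{imply}\quad P=P_0 .
\end{equation}
Indeed, the entries of each column of $P_0$ lie in distinct rows of $P$.
Hence those of the first column fill the first column of $P$, those of the second then fill the second column, and so on.

For $Q_1,Q_2\in\SYT(\lambda)$ and $f\in\Hom(\scrD_{Q_1},\scrD_{Q_2})$, let $f_P$ denote the coefficient of $w_{Q_2}(P)$ in $f(w_{Q_1}(P))$.

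\begin{lemma}\label{lem:edge}
Let $Q_1,Q_2\in\SYT(\lambda)$ and $f\in\Hom(\scrD_{Q_1},\scrD_{Q_2})$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $f(w_{Q_1}(P_0))=f_{P_0}\,w_{Q_2}(P_0)$.
\item If $P\to_{Q_1}P'$ and $P\to_{Q_2}P'$, then $f_{P'}=f_P$.
\item If $P\to_{Q_1}P'$ and $P'\to_{Q_2}P$, then $f_{P'}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\Gamma_{Q_1}$, write $f(u)=\sum_z f(u,z)\,z$, with $f(u,z):=0$ for $z\notin\Gamma_{Q_2}$.
For $z\in\Gamma_{Q_2}$, the coefficient of $z$ in $\opi_i\cdot f(u)$ is
\begin{equation}\label{eq:coef}
\begin{cases}
f(u,s_iz)-f(u,z)&\text{if $i\in\Des_L(z)$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If $i\in\Des_L(u)$, then $f(u)=-\opi_i\cdot f(u)$.
Therefore
\begin{equation}\label{eq:support}
f(u,z)\neq0\quad\text{implies}\quad \Des_L(u)\subseteq\Des_L(z).
\end{equation}
Together with (R1) and \eqref{eq:P0}, this proves (1).

Suppose that $P\to_{Q_1}P'$ along an edge of type $\{i,j\}$, where $i\in\Des(P')$.
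Put $u=w_{Q_1}(P)$ and $z'=w_{Q_2}(P')$.
By \eqref{eq:move}, we have $j\in\Des_L(u)$ and $j\notin\Des_L(z')$, so $f(u,z')=0$.
Since $w_{Q_1}(P')=\opi_i\cdot u$, formula \eqref{eq:coef} gives
\[
f_{P'}=f(u,s_iz').
\]

{\bf Case 1:} $P\to_{Q_2}P'$.
Then $s_iz'=w_{Q_2}(P)$ by \eqref{eq:orient}, and so $f_{P'}=f_P$.

{\bf Case 2:} $P'\to_{Q_2}P$.
Then $z'$ is the shorter permutation in its move of type $\{i,j\}$.
Thus $z'=s_iy$ with $i,j\notin\Des_L(y)$, and $f_{P'}=f(u,y)=0$ by \eqref{eq:support}.
\end{proof}

\subsection{Trajectories under jeu de taquin}
The first lemma restates the well-known description of evacuation by slides: $\beta_Q$ records where the entries of $Q$ arrive when they are pushed into the corner of a rectangle.

\begin{lemma}\label{lem:corner}
Suppose that a sequence of slides takes $Q\in\SYT(\lambda)$ to a tableau $R$ whose outer shape is a rectangle.
Let $\rot$ be the rotation of this rectangle by $180^\circ$.
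Then, for each $c\in\lambda$, the entry $Q(c)$ occupies the box $\rot(\beta_Q(c))$ in $R$.
\end{lemma}

\begin{proof}
The tableau $w_0\circ R\circ\rot$ is standard of partition shape, and its reading word is $w_0\,\rd(R)\,w_0$.
By (R3)--(R5), it equals $\ev(Q)$.
Hence $R\circ\rot\circ\beta_Q=w_0\circ\ev(Q)\circ\beta_Q=Q$.
\end{proof}

The second lemma says that these endpoints determine all intermediate positions.

\begin{lemma}\label{lem:rigid}
Let $x\in\SG_n$, and let $R_0$ and $R'_0=xR_0$ be standard tableaux of the same skew shape.
For $1\le t\le N$, let $R_t$ and $R'_t$ be the slides of $R_{t-1}$ and $R'_{t-1}$ into the same box $h_t$.
If $R'_N=xR_N$, then $R'_t=xR_t$ for all $t$.
\end{lemma}

\begin{proof}
We show by descending induction on $m\in[n]$ that, for all $t$, the box of $m$ in $R'_t$ is the box of $x^{-1}(m)$ in $R_t$.
Fix $m$ and assume this for all larger values.
Call the entries $m+1,\dots,n$ of $R'_t$, and the entries $x^{-1}(m+1),\dots,x^{-1}(n)$ of $R_t$, \emph{settled}.
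Let $\nu_t$ be the common outer shape of $R_t$ and $R'_t$ with the boxes of the settled entries deleted.
By the induction hypothesis, $\nu_t$ is the same for both tableaux.
Let $c_t$ be the box of $m$ in $R'_t$.
Since $R'_t$ is standard, $\nu_t$ is a partition and $c_t$ is a removable box of $\nu_t$.

Consider the $t$th slide in either sequence.
Its path starts outside $\nu_{t-1}$ and moves up and to the left, so it cannot leave $\nu_{t-1}$ after entering it.
Let $g$ be the last box of the path outside $\nu_{t-1}$.
The settled entries on the path are those in the boxes after $h_t$ up to and including $g$, and each moves one step back along the path.
Hence
\[
\nu_t=\nu_{t-1}\cup\{g\}.
\]
It follows that $g$ is the same box for the two sequences, and that any box immediately above $g$ or immediately to its left lies in $\nu_{t-1}$.

We claim that $c_t$ is filled in $R_t$, and that its entry $k_t:=R_t(c_t)$ is a weakly increasing function of $t$.
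We have $k_0=x^{-1}(m)$.
Let $t\ge1$, and assume that $c_{t-1}$ is filled in $R_{t-1}$.

{\bf Case 1:} $g$ is immediately below or immediately to the right of $c_{t-1}$.

The largest entry of $R'_{t-1}$ in $\nu_{t-1}$ is $m$.
So $m$ moves into $g$, and $c_t=g$.
In the slide of $R_{t-1}$, the entry $k_{t-1}$ is one of the candidates for filling the hole at $g$.
The largest candidate is chosen, so $k_t\ge k_{t-1}$.

{\bf Case 2:} $g$ is neither of these two boxes.

A path can enter $c_{t-1}$ only from the box below it or the box to its right.
Neither lies in $\nu_{t-1}$, so such a step would have to start at $g$.
Thus neither path visits $c_{t-1}$, and we have $c_t=c_{t-1}$ and $k_t=k_{t-1}$.

This proves the claim.
The hypothesis $R'_N=xR_N$ gives $k_N=x^{-1}(m)=k_0$.
Hence $k_t=x^{-1}(m)$ for all $t$, which completes the induction.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:indec} and~\ref{thm:class}}\label{subsec:proofs}

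\begin{proof}[Proof of Theorem~\ref{thm:indec}]
Let $\lambda$ be the shape of $Q$, and let $f\in\End(\scrD_Q)$ be idempotent.
By Lemma~\ref{lem:edge}(1), $f_{P_0}$ is an eigenvalue of $f$, so it is $0$ or $1$.
By Lemma~\ref{lem:edge}(2) and the connectedness of $G_\lambda$, every diagonal entry $f_P$ equals $f_{P_0}$.
The rank of $f$ is its trace, which is therefore $0$ or $\dim\scrD_Q$.
Thus $f=0$ or $f=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We prove (a)$\Rightarrow$(d)$\Rightarrow$(e)$\Rightarrow$(c)$\Rightarrow$(a) and (d)$\Rightarrow$(b)$\Rightarrow$(a).
\smallskip

(a)$\Rightarrow$(d).
As noted in Section~\ref{subsec:modules}, $Q_1$ and $Q_2$ have the same shape $\lambda$.
Let $f:\scrD_{Q_1}\to\scrD_{Q_2}$ be an isomorphism with inverse $g$, and put
\[
A:=\{P\in\SYT(\lambda)\mid f_P\ne0\text{ and }g_P\ne0\}.
\]
By Lemma~\ref{lem:edge}(1), $P_0\in A$.
Let $P\in A$, and let $P'$ be adjacent to $P$.
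Suppose that $Q_1$ and $Q_2$ orient this edge differently.
If $P'\to_{Q_1}P$, then Lemma~\ref{lem:edge}(3) gives $f_P=0$.
If $P'\to_{Q_2}P$, it gives $g_P=0$.
Both are impossible.
So the two orientations agree on this edge, and $P'\in A$ by Lemma~\ref{lem:edge}(2).
Since $G_\lambda$ is connected, the orientations agree on every edge.
By \eqref{eq:orient}, the permutation $w_{Q_2}(P)^{-1}w_{Q_1}(P)$ takes the same value at the two ends of each edge.
It is therefore a constant $x$.
\smallskip

(d)$\Rightarrow$(e).
By (R1) and (R4), there is $P_1\in\SYT(\lambda)$ such that $w_Q(P_1)^{-1}=\rd(Q)$ for all $Q\in\SYT(\lambda)$.
Taking $P=P_1$ in (d) gives $\rd(Q_2)=x\,\rd(Q_1)$, that is, $Q_2=xQ_1$.
By (R3), the pair $\ev(Q_1),\ev(Q_2)$ satisfies (d) with $w_0xw_0$ in place of $x$.
Hence $\ev(Q_2)=w_0xw_0\,\ev(Q_1)$, and
\[
\beta_{Q_2}=\ev(Q_1)^{-1}\circ(w_0x^{-1}w_0)\circ w_0\circ x\circ Q_1=\beta_{Q_1}.
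\]

(e)$\Rightarrow$(c).
Define $x$ by $Q_2=xQ_1$, and let $w\in\Gamma_{Q_1}$.
Let $R$ be a standard tableau of ribbon shape with $\rd(R)=w^{-1}$; its rows are the maximal increasing runs of $w^{-1}$.
By (R1) and (R5), some sequence of slides takes $Q_1$ to $R$.
Prolong it until the outer shape is a rectangle, obtaining $Q_1=R_0,R_1,\dots,R_N$.
Sliding $Q_2$ into the same boxes gives $Q_2=R'_0,R'_1,\dots,R'_N$.

Since $\beta_{Q_1}=\beta_{Q_2}$, Lemma~\ref{lem:corner} gives $R'_N=xR_N$.
By Lemma~\ref{lem:rigid}, $xR$ is one of the tableaux $R'_t$.
Thus $xR$ is standard and $\ins(xw^{-1})=Q_2$, so $wx^{-1}\in\Gamma_{Q_2}$.
The right descent set of the reading word of a standard ribbon tableau is determined by its shape.
Hence $\Des_R(xw^{-1})=\Des_R(w^{-1})$, that is, $\Des_L(wx^{-1})=\Des_L(w)$.

As $|\Gamma_{Q_1}|=|\Gamma_{Q_2}|$, the map $w\mapsto wx^{-1}$ is a bijection $\Gamma_{Q_1}\to\Gamma_{Q_2}$.
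It preserves left descent sets and commutes with left multiplication by each $s_i$.
It is therefore an isomorphism of colored digraphs.
\smallskip

(c)$\Rightarrow$(a).
The colored digraph determines the action of each $\opi_i$, so a digraph isomorphism extends linearly to a module isomorphism.
\smallskip

(d)$\Rightarrow$(b).
Along an edge of $G_\lambda$, the permutations $w_{Q_1}(P)$ and $w_{Q_2}(P)$ are multiplied on the left by the same $s_i$.
They have the same left descent set, so their lengths change by the same amount.
Hence $d:=\ell(w_{Q_2}(P))-\ell(w_{Q_1}(P))$ does not depend on $P$.
The isomorphism in (K2), multiplied by $v^{d/2}$, maps the defining basis of $\bfM_{Q_1}$ onto that of $\bfM_{Q_2}$.
\smallskip

(b)$\Rightarrow$(a).
Reduce modulo $v^{1/2}$ and apply (K1).
\end{proof}

\subsection{The isomorphism classes}
Let $Q\in\SYT(\lambda)$, and fix one sequence of slides $Q=R_0,R_1,\dots,R_N$ such that the outer shape of $R_N$ is a rectangle.
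Let $\prec_Q$ be the strict partial order on $[n]$ generated by the relations $p\prec_Qq$, where $p$ is immediately above or immediately to the left of $q$ in some $R_t$.
Note that $p\prec_Qq$ implies $p<q$.

\begin{corollary}\label{cor:poset}
For $Q\in\SYT_n$, we have
\[
\{Q'\in\SYT_n\mid\scrD_{Q'}\cong\scrD_Q\}
=\{xQ\mid x\in\SG_n\text{ and }x(p)<x(q)\text{ whenever }p\prec_Qq\}.
\]
\end{corollary}

\begin{proof}
If $\scrD_{Q'}\cong\scrD_Q$, then Theorem~\ref{thm:class} gives $Q'=xQ$ for some $x$, and $\beta_{Q'}=\beta_Q$.
By Lemmas~\ref{lem:corner} and~\ref{lem:rigid}, every $xR_t$ is standard.
This is the stated condition on $x$.

Conversely, assume that every $xR_t$ is standard.
Suppose that, during the slide from $R_{t-1}$ to $R_t$, the hole has two candidates $p<q$.
Then $q$ moves into the hole, and the rest of the path avoids the box of $p$.
So $p$ is immediately above or immediately to the left of $q$ in $R_t$, and $x(p)<x(q)$.
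The slide of $xR_{t-1}$ therefore follows the same path and yields $xR_t$.
Thus the slides take $xQ$ to $xR_N$.
Lemma~\ref{lem:corner} gives $\beta_{xQ}=\beta_Q$, and Theorem~\ref{thm:class} applies.
\end{proof}

\begin{example}
Sliding into the boxes $(2,3)$, $(3,2)$, and $(3,3)$ gives
\[
Q=\begin{ytableau}1&2&5\\3&4\\6\end{ytableau}
\ \longrightarrow\
\begin{ytableau}\none&1&2\\3&4&5\\6\end{ytableau}
\ \longrightarrow\
\begin{ytableau}\none&1&2\\\none&4&5\\3&6\end{ytableau}
\ \longrightarrow\
\begin{ytableau}\none&\none&2\\\none&1&5\\3&4&6\end{ytableau}\ .
\]
The only incomparable pair for $\prec_Q$ is $\{2,3\}$.
Hence $\scrD_{Q'}\cong\scrD_Q$ exactly when $Q'\in\{Q,s_2Q\}$.
\end{example}

\begin{corollary}\label{cor:count}
Let $c(\lambda)$ be the number of isomorphism classes among the modules $\scrD_Q$ with $Q\in\SYT(\lambda)$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $c(\lambda)=1$ if and only if $\lambda$ is a rectangle.
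\item If $\lambda$ is a hook, then $c(\lambda)=|\SYT(\lambda)|$.
\item If $\lambda=(a,b)$ with $a\ge b\ge1$, then $c(\lambda)=\binom ab$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $\lambda$ is a rectangle, apply Corollary~\ref{cor:poset} with $N=0$.
Otherwise $n$ can occupy at least two different boxes, and its box in $Q$ is $\beta_Q^{-1}(1,1)$.

(2) Suppose that the class of $Q$ contains another tableau.
Then $\prec_Q$ is not a total order, so $i$ and $i+1$ are incomparable for some $i$.
By Corollary~\ref{cor:poset} and Theorem~\ref{thm:class}, $s_iQ$ is standard and $\beta_{s_iQ}=\beta_Q$.
The latter equality says that $\ev(s_iQ)=s_{n-i}\,\ev(Q)$.
If $P$ and $s_jP$ are both standard of hook shape, then the symmetric difference of their descent sets is $\{j-1,j\}$.
Applied to $\ev(Q)$, this gives the set $\{n-i-1,n-i\}$ for the pair $\ev(Q),\ev(s_iQ)$.
By (R1) and (R3), evacuation replaces each descent $j$ by $n-j$.
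So the same set equals $\{n-i,n-i+1\}$, a contradiction.

(3) Put $N=a-b$, and slide $Q$ into $(2,b+1),\dots,(2,a)$.
The $t$th hole moves left along the second row, rises in some column $u_t$, and then moves left along the first row.
Indeed, the first hole rises in column $1$ at the latest.
For $t<N$, the entry brought down to $(2,u_t)$ is smaller than its former neighbor in $(1,u_t+1)$, so the next hole rises in column $u_t+1$ at the latest.
Thus $u_1<\dots<u_N$, the entry $Q(1,u_t)$ ends in $(2,u_t)$, and all other entries stay in their rows in their original order.
By Lemma~\ref{lem:corner}, $\beta_Q$ and the set $\{u_1,\dots,u_N\}$ determine each other.

It remains to realize an arbitrary set $U=\{u'_1<\dots<u'_N\}\subseteq[a]$.
For $c=1,\dots,a$ in turn, put the smallest unused integer in $(1,c)$, and if $c\notin U$, append the next integer to the second row.
In the resulting standard tableau $Q$, we have $Q(1,c)>Q(2,d)$ if and only if $|[c-1]\setminus U|\ge d$.
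Put $u_0=0$, and assume that $u_s=u'_s$ for $1\le s<t$.
When the $t$th hole is at $(2,c)$ with $c>u_{t-1}+1$, its candidates are $Q(1,c)$ and $Q(2,c-t)$.
It rises there if and only if $|U\cap[c-1]|<t$, that is, $c\le u'_t$.
Since it starts in column $b+t\ge u'_t$, we obtain $u_t=u'_t$.
Hence $c(\lambda)=\binom aN=\binom ab$.
\end{proof}

\section{The decomposition of \texorpdfstring{$0$}{0}-Hecke skew Specht modules}\label{sec:skew}

In this section, $D=D_1\star\dots\star D_k$ is a skew diagram with $n$ boxes and connected components $D_1,\dots,D_k$.
For $j\in[k-1]$, let $a_j$ be the leftmost box in the bottom row of $D_j$, and let $b_j$ be the rightmost box in the top row of $D_{j+1}$.

\begin{definition}
We call $j\in[k-1]$ a \emph{splitting index} of $D$ if both $D_j$ and $D_{j+1}$ are ribbons.
The \emph{horizontal} (resp.\ \emph{vertical}) \emph{gluing at $j$} translates $D_{j+1}\cup\dots\cup D_k$ so that $b_j$ lies immediately to the left of (resp.\ immediately below) $a_j$.
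If $D$ has $r$ splitting indices, let $\calG(D)$ be the list of the $2^r$ skew diagrams obtained by performing one of the two gluings at each of them.
\end{definition}

Gluing two ribbons produces a ribbon, and no diagram in $\calG(D)$ has a splitting index.
In the terminology of \cite{KLO24,KLO26}, a diagram with a splitting index ``contains a disconnected ribbon''.

\begin{theorem}\label{thm:skew}
For every nonempty skew diagram $D$,
\[
X_D\cong\bigoplus_{F\in\calG(D)}X_F,
\]
and the summands are indecomposable and pairwise nonisomorphic.
In particular, $X_D$ is indecomposable if and only if no two consecutive components of $D$ are both ribbons.
\end{theorem}

\begin{example}
The module $X_{(1)\star(2,2)\star(1)}$ is indecomposable, whereas
\[
X_{(2,2)\star(1)\star(1)}\cong X_{(2,2)\star(2)}\oplus X_{(2,2)\star(1,1)}.
\]
Both modules have characteristic $s_{(2,2)}s_{(1)}^2$.
\end{example}

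\subsection{Endomorphisms, irreducible quotients, and gluings}
This subsection collects basic properties of $X_D$.
The indecomposability for connected $D$, the irreducible quotients, and Lemmas~\ref{lem:noniso} and~\ref{lem:split} can also be extracted from~\cite{KLO24}.
We give direct proofs in the form needed later.

For a tableau $T$ of shape $D$, let $\sfw(T)$ be the permutation obtained by reading the rows from right to left, beginning with the top row.
Let $J$ be the set of $i$ such that the $i$th and $(i+1)$st boxes read lie in the same row.
Put $n_j:=|D_1|+\dots+|D_j|$ and $K:=\{n_1,\dots,n_{k-1}\}$.
For $T\in\SYT(D)$, set
\[
\epsilon(T):=\{j\in[k-1]\mid T(a_j)>T(b_j)\}.
\]
Two consecutive rows of one component share a column.
So the leftmost entry of the upper row is smaller than the rightmost entry of the lower row, and
\begin{equation}\label{eq:desR}
\Des_R(\sfw(T))=J\cup\{n_j\mid j\in\epsilon(T)\}\qquad(T\in\SYT(D)).
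\end{equation}

The map $\sfw$ is a bijection from the row-standard tableaux of shape $D$ onto $\{w\mid J\subseteq\Des_R(w)\}$.
Let $L$ be the span of the corresponding elements $\opi_w$.
It is a left ideal containing $e:=(-1)^{\ell(w_0(J))}\opi_{w_0(J)}$, and $ye=y$ for all $y\in L$.
Define a linear surjection
\[
\rho:L\to X_D,\qquad
\opi_{\sfw(T)}\mapsto\begin{cases}T&\text{if $T$ is standard,}\\0&\text{otherwise.}\end{cases}
\]
For row-standard $T$ we have $\Des_L(\sfw(T))=[n-1]\setminus\Des(T)$.
If $i\in\Des(T)$, then $s_iT$ is row-standard, $\sfw(s_iT)=s_i\sfw(T)$, and every decreasing pair of boxes in a column of $T$ remains decreasing in $s_iT$.
Hence $\rho$ is a module homomorphism.
In particular, $X_D$ is generated by $\pm\rho(e)=T_0$, the tableau filled with $1,\dots,n$ row by row from the top.

For $f\in\End(X_D)$ and $T\in\SYT(D)$, let $f_T$ denote the coefficient of $T$ in $f(T)$.

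\begin{lemma}\label{lem:triangular}
Every $f\in\End(X_D)$ is triangular when $\SYT(D)$ is ordered by $\ell(\sfw(T))$, and $f_T$ depends only on $\epsilon(T)$.
Consequently, $X_D$ is indecomposable if and only if $T\mapsto f_T$ is constant for every $f$.
This holds when $D$ is connected.
\end{lemma}

\begin{proof}
Choose $h\in L$ with $\rho(h)=f(\rho(e))$.
For $y\in L$, we have $f(\rho(y))=y\cdot f(\rho(e))=\rho(yh)$.
By \eqref{eq:rightmult}, $f$ is triangular and $f_T=\chi_{\Des_R(\sfw(T))}(h)$.
By \eqref{eq:desR}, this number depends only on $\epsilon(T)$.
Finally, a nonzero module is indecomposable exactly when each of its endomorphisms has a single eigenvalue.
\end{proof}

\begin{lemma}\label{lem:top}
The space $\Hom(X_D,\bfF_I)$ has dimension one if $J\subseteq I\subseteq J\cup K$, and is zero otherwise.
\end{lemma}

\begin{proof}
Since $ye=y$ on $L$, the space $\Hom(L,\bfF_I)$ is spanned by $\chi_I|_L$, which is nonzero if and only if $J\subseteq I$.
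Assume that $J\subseteq I$.
The map $\chi_I|_L$ factors through $\rho$ if and only if every row-standard $T$ with $\sfw(T)\in\SG_I$ is standard.

The elements of $[n-1]\setminus(J\cup K)$ mark the breaks between consecutive rows of a single component.
If $I$ contains such a break, then the row-standard tableau with $\sfw(T)=w_0(I)$ is not standard.
If $I$ contains none and $\sfw(T)\in\SG_I$, then at each such break all entries of the upper row are smaller than all entries of the lower row.
So $T$ is standard.
\end{proof}

\begin{lemma}\label{lem:noniso}
Let $E$ be a connected skew diagram that is not a ribbon.
If $F$ is disconnected or is a ribbon, then $X_E\not\cong X_F$.
\end{lemma}

\begin{proof}
Suppose that $X_E\cong X_F$.
By Lemma~\ref{lem:top}, $E$ and $F$ have the same sets $J$ and $K$.
Thus $F$ is connected, and so it is a ribbon.
Then $\sfw(\SYT(F))$ consists of all $w$ with $\Des_R(w)=J$, and it contains $\sfw(\SYT(E))$ by \eqref{eq:desR}.

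Choose two consecutive rows of $E$ that share at least two columns.
Starting from $T_0$, redistribute the entries of these two rows: give the leftmost box of the upper row the smallest of them, give its other boxes the largest ones, and keep both rows increasing.
The resulting tableau $T$ has $\Des_R(\sfw(T))=J$, but it decreases in the second shared column.
Hence $\dim X_E<\dim X_F$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:split}
Let $j$ be a splitting index of $D$, and let $D^{\rm h}$ and $D^{\rm v}$ be the horizontal and vertical gluings at $j$.
Then $X_D\cong X_{D^{\rm h}}\oplus X_{D^{\rm v}}$.
\end{lemma}

\begin{proof}
For skew diagrams $A$ and $B$, the standard tableaux of shape $A\star B$ with $1,\dots,|A|$ in $A$ span a copy of $X_A\otimes X_B$ over the subalgebra $H_{|A|}(0)\otimes H_{|B|}(0)$.
This copy contains the generator $T_0$.
Comparing dimensions, we see that $X_{A\star B}$ is the module induced from $X_A\otimes X_B$.
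Since induction preserves direct sums, we may assume that $D=D_1\star D_2$ with both components ribbons.

The tableaux with $T(a_1)>T(b_1)$ then span a submodule isomorphic to $X_{D^{\rm h}}$, and the quotient is isomorphic to $X_{D^{\rm v}}$.
Both isomorphisms are given by gluing the tableaux.
As $D^{\rm v}$ is a ribbon, $X_{D^{\rm v}}$ is projective, and the extension splits.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:skew}}
Two more lemmas are needed.
The first transfers indecomposability from a subdiagram to equalities between diagonal entries.

\begin{lemma}\label{lem:window}
Let $T,T'\in\SYT(D)$ agree outside a skew diagram $E\subseteq D$, and suppose that $T(E)$ is an interval of integers.
If $X_E$ is indecomposable, then $f_T=f_{T'}$ for all $f\in\End(X_D)$.
\end{lemma}

\begin{proof}
Write $T(E)=\{p+1,\dots,p+m\}$.
The elements $\opi_{p+1},\dots,\opi_{p+m-1}$ generate a copy of $H_m(0)$, which does not move the entries outside $T(E)$.
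Grouping the tableaux by the positions of those entries decomposes $X_D$ into a direct sum of $H_m(0)$-modules.
The summand containing $T$ and $T'$ is isomorphic to $X_E$, by restricting to $E$ and subtracting $p$.
The diagonal block of $f$ on this summand is an endomorphism of $X_E$ having $f_T$ and $f_{T'}$ among its diagonal entries.
They are equal by Lemma~\ref{lem:triangular}.
\end{proof}

The second lemma shows that a splitting of $X_{E\star\square}$ forces $X_E$ to be a summand of a module of the same kind with one box fewer.

\begin{lemma}\label{lem:higman}
Let $E$ be a connected skew diagram.
If $X_{E\star\square}$ is decomposable, then $X_E$ is isomorphic to a direct summand of $X_{(E\setminus\{c\})\star\square}$ for some removable box $c$ of $E$.
\end{lemma}

\begin{proof}
Put $m=|E|$ and $X=X_{E\star\square}$, and let $b$ be the extra box.
For $S\in\SYT(E)$, let $S^+$ be obtained by placing $m+1$ in $b$.
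Let $S^-$ be obtained by adding $1$ to every entry and placing $1$ in $b$.
Then $\epsilon(S^+)=\emptyset$ and $\epsilon(S^-)=\{1\}$.
By Lemma~\ref{lem:triangular}, there are $f\in\End(X)$ and scalars $\gamma^+\ne\gamma^-$ such that
\[
f_{S^+}=\gamma^+\quad\text{and}\quad f_{S^-}=\gamma^-\qquad\text{for all $S\in\SYT(E)$.}
\]

Regard $X$ as a module over the subalgebra $H_m(0)$ generated by $\opi_1,\dots,\opi_{m-1}$.
Grouping the tableaux by the position of $m+1$ gives
\[
X=Y\oplus Z,\qquad Z\cong\bigoplus_{c}X_{(E\setminus\{c\})\star\square},
\]
where $c$ runs over the removable boxes of $E$, and $Y$ is the image of the injective $H_m(0)$-homomorphism $\iota:X_E\to X$, $S\mapsto S^+$.
Let $\pr_Y,\pr_Z:X\to X$ be the two projections.

Let $\sigma:X\to X_E$ be the linear map which sends each $S^-$ to $S$ and all other tableaux to $0$, and let $\theta=\opi_1\opi_2\cdots\opi_m$.
For $1\le i\le m-1$, we have $\sigma\opi_{i+1}=\opi_i\sigma$, because $\opi_{i+1}$ does not move the entry $1$.
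The braid relations give $\theta\opi_i=\opi_{i+1}\theta$.
Hence
\[
\varphi:X\to X_E,\qquad y\mapsto\sigma(\theta\cdot y)
\]
is an $H_m(0)$-homomorphism.
Since $b$ lies strictly below and strictly to the left of $E$, we have $\theta\cdot S^+=S^-$.
Thus $\varphi\iota=\id$.

Now consider the following identity in $\End(X_E)$:
\[
\varphi\,\pr_Zf\iota=\varphi f\iota-\varphi\,\pr_Yf\iota .
\]
Since $f$ commutes with $\theta$, we have $\varphi f\iota(S)=\sigma(f(S^-))$.
So all diagonal entries of $\varphi f\iota$ equal $\gamma^-$.
Since $\varphi(S^+)=S$, all diagonal entries of $\varphi\,\pr_Yf\iota$ equal $\gamma^+$.
By Lemma~\ref{lem:triangular}, $\varphi\,\pr_Zf\iota$ is triangular with diagonal entries $\gamma^--\gamma^+\neq0$, and hence it is an automorphism of $X_E$.
It factors through $Z$, so $X_E$ is isomorphic to a direct summand of $Z$.
As $X_E$ is indecomposable, the Krull--Schmidt theorem finishes the proof.
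\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
The decomposition follows by applying Lemma~\ref{lem:split} at each splitting index in turn.
If two summands were isomorphic, an irreducible quotient $\bfF_I$ of one of them would give $\dim\Hom(X_D,\bfF_I)\ge2$, contrary to Lemma~\ref{lem:top}.
It remains to prove that $X_D$ is indecomposable when $D$ has no splitting index.
We use induction on $n=|D|$, and assume the theorem for all diagrams with fewer than $n$ boxes.
\smallskip

{\it Step 1.} Let $E$ be a connected skew diagram with $|E|<n$ that is not a ribbon.
We show that $X_{E\star\square}$ and $X_{\square\star E}$ are indecomposable.

Suppose that $X_{E\star\square}$ is decomposable.
By Lemma~\ref{lem:higman}, $X_E$ is a direct summand of $X_{E'}$, where $E'=(E\setminus\{c\})\star\square$ for some removable box $c$.
Since $|E'|<n$, the induction hypothesis and the Krull--Schmidt theorem give $X_E\cong X_F$ for some $F\in\calG(E')$.
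The diagram $E'$ is disconnected.
If $F$ is connected, then all components of $E'$ have been glued, so they are all ribbons and $F$ is a ribbon.
Thus $F$ is disconnected or is a ribbon, contradicting Lemma~\ref{lem:noniso}.

For a skew diagram $A$ with $m$ boxes, let $A^\circ$ be its rotation by $180^\circ$.
Rotating tableaux and replacing each entry $i$ by $m+1-i$ gives a linear isomorphism $X_A\to X_{A^\circ}$, which carries the action of $\opi_i$ to that of $\opi_{m-i}$.
So $X_A$ is indecomposable if and only if $X_{A^\circ}$ is.
Since $(\square\star E)^\circ=E^\circ\star\square$, the module $X_{\square\star E}$ is indecomposable as well.
\smallskip

{\it Step 2.} Let $j\in[k-1]$ and $\epsilon\subseteq[k-1]\setminus\{j\}$.
We construct $T,T'\in\SYT(D)$ with
\[
\{\epsilon(T),\epsilon(T')\}=\{\epsilon,\ \epsilon\cup\{j\}\}
\quad\text{and}\quad
f_T=f_{T'}\ \text{ for all $f\in\End(X_D)$.}
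\]

Divide $D$ into the blocks $D_1,\dots,D_{j-1},\,D_j\cup D_{j+1},\,D_{j+2},\dots,D_k$.
Order the blocks so that, for each $l\in[k-1]\setminus\{j\}$, the block containing $D_l$ comes after the block containing $D_{l+1}$ exactly when $l\in\epsilon$.
This is possible because every orientation of a path is acyclic.
Assign consecutive intervals of $[n]$ to the blocks in this order.
Fill each block other than $D_j\cup D_{j+1}$ in a standard way, the same for $T$ and $T'$.

Since $j$ is not a splitting index, one of $D_j,D_{j+1}$ is not a ribbon.
Call it $E$, and call the other one $C$.
Let $c$ be whichever of $a_j,b_j$ lies in $C$.
List the boxes of $C$, and those of $E$, in the orders given by some standard fillings.
Insert the whole list for $E$ into the list for $C$, immediately before $c$ for $T$ and immediately after $c$ for $T'$.
Fill the block $D_j\cup D_{j+1}$ with its interval in the resulting order.

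Both $T$ and $T'$ are standard, and their sets $\epsilon(\cdot)$ are $\epsilon$ and $\epsilon\cup\{j\}$ in some order.
They agree outside $E\cup\{c\}$, where their entries form an interval.
Up to empty rows and columns, $E\cup\{c\}$ is $E\star\square$ or $\square\star E$.
By Step~1 and Lemma~\ref{lem:window}, we have $f_T=f_{T'}$ for all $f$.
\smallskip

By Lemma~\ref{lem:triangular}, $f_T$ is a function of $\epsilon(T)$.
By Step~2, this function does not change when an element is added to $\epsilon(T)$.
It is therefore constant, and $X_D$ is indecomposable.
\end{proof}

\end{document}
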